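# Fundamental Theorem of Asset Pricing under Transaction Costs and Model Uncertainty with Any Number of Assets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a dual characterization of plain no-arbitrage in a discrete time market with proportional transaction costs, finitely many assets and a possibly non-dominated family of priors. Neither efficient friction nor a strict or robust form of no-arbitrage is assumed. With three or more assets a consistent price system need not exist, and the result is new already for a single prior. We show that no-arbitrage holds quasi-surely if and only if every prior is dominated by a countable mixture of priors carrying a positive *lexicographic price system*. This is a finite ranked list of price processes, each a martingale modulo the preceding ones, apart from a bubble that can appear only at the boundary of a conditional support. The same objects describe exactly the endowments from which a claim can be superhedged. The length of the list is at most exponential in the horizon. An example with four assets shows that exponential length, bubbles and countable mixtures are all unavoidable.

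*MSC:* Primary 60G42, 91G15; secondary 03E15, 90C15.

## 1. Introduction

A Fundamental Theorem of Asset Pricing (FTAP) identifies the pricing rules whose existence expresses the absence of arbitrage. For a frictionless market in finite discrete time these are the equivalent martingale measures, by the theorem of Dalang, Morton and Willinger [11]. No condition beyond no-arbitrage (NA) itself is needed there.

Under proportional transaction costs the natural pricing rules are the consistent price systems (CPS's). Kabanov and Stricker [16] proved that NA is equivalent to the existence of a CPS on a finite probability space, and Grigoriev [13] proved it for two assets. Schachermayer [24] showed that the equivalence is false in general, and three assets suffice for a counterexample (see [19, Section 1]). The theory has since proceeded by strengthening NA until it matches a martingale. This led to strict no-arbitrage with efficient friction [15], to robust no-arbitrage [24], and to the weak prospective strict no-arbitrage of Kühn and Molitor [19], which is exactly equivalent to the existence of a CPS. Jacka, Berkaoui and Warren [14] characterized the closedness of the cone of attainable claims. To our knowledge, the opposite question has remained open: which pricing rules correspond to NA itself?

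The same division appears under model uncertainty. In the quasi-sure framework of Bouchard and Nutz [8], Bayraktar and Zhang [2] characterized NA for two assets. For more assets they assumed strict no-arbitrage and efficient friction, and Bayraktar and Burzoni [1] proved the superhedging duality under these hypotheses. The results of [7, 9] require no-arbitrage of the second kind. Burzoni and Šikić [10] treat robust no-arbitrage in a pointwise setting.

In this paper we characterize NA for any number of assets, both for one prior and in the quasi-sure setting (Theorem 1). We also characterize the superhedging endowments of a claim, without any no-arbitrage or closedness assumption (Theorem 2).

The shape of the answer can be seen in one period. Suppose that three holdings $u,y,s$ must satisfy $u-2\tau y+\tau^2s\ge0$ in countably many states $\tau=\pm1/n$. Then $u\ge0$. This inequality is a limit of the constraints but not an average of them, and it produces a *bubble*. If the initial prices also force $u\le0$, then $u=0$, and only now can one conclude that $y=0$. That conclusion needs a second price system, valid on the positions to which the first gives value zero. We prove that these two effects are the only ones, and that finitely many price systems suffice. Theorem 3 shows that their number may have to grow exponentially with the horizon.

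The proof has two parts.

*Reduction to one measure.* A convex dynamic feasibility problem that is solvable under each countable mixture of priors is solvable quasi-surely, by a single strategy (Theorem 4). The sets involved need not be closed.

*Iterated backward-forward scheme.* Under one measure, we compute admissible prices backward in time, choose a price process forward in time, and repeat on the positions that it values at zero. A dimension count shows that the procedure ends.

Several ideas come from earlier work. The first round of our backward recursion is that of Rokhlin [23] and Bayraktar and Zhang [2]. Lemma 1 is a measurable form of Klee's theorem [18] that convex sets in $\mathbb R^n$ with empty intersection have a countable subfamily with empty intersection. Lexicographic separation is studied in the same paper. The iteration is modeled on the facial reduction of Borwein and Wolkowicz [6], and our example uses a chain of quadratic inequalities similar to Sturm's [25]. The bubbles are related to the singular multipliers of Rockafellar and Wets [21] and to the charges of Gilles and LeRoy [12]. For frictionless markets, reductions of quasi-sure statements to single priors are due to Blanchard and Carassus [4, 5].

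Section 2 describes the model and states the main results. Sections 3 and 4 carry out the reduction to one measure, in one period and in several periods. Section 5 constructs the price systems and proves Theorems 1 and 2. Section 6 proves Theorem 3. The Appendix contains the measurability lemmas.

## 2. The Financial Market Model and Main Results

We use the framework of [2, 8]. Fix $T\ge1$ and a Polish space $\Omega_1$. Let $\Omega_t=\Omega_1^t$, with $\Omega_0$ a singleton, and let $\Omega=\Omega_T$. The $\sigma$-algebra $\mathcal F_t$ is the universal completion of $\mathcal B(\Omega_t)$. For $t<T$, the map $\mathcal P_t:\Omega_t\twoheadrightarrow\mathfrak P(\Omega_1)$ has nonempty values and an analytic graph. Convexity is not required. Put
$$\mathcal P=\{P_0\otimes\dots\otimes P_{T-1}: P_t\text{ a universally measurable selector of }\mathcal P_t\}.$$
Let $\mathcal P^\sigma$ be the set of countable convex combinations of elements of $\mathcal P$. The two families have the same polar sets, and "q.s." means outside such a set.

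There are $d$ assets. The solvency cone $K_t:\Omega_t\twoheadrightarrow\mathbb R^d$ is closed, convex and contains $\mathbb R^d_+$. Its dual cone $K_t^*=\{z:\langle z,x\rangle\ge0\ \forall x\in K_t\}$ is assumed to have an analytic graph, as in [2]. Both cones are then $\mathcal F_t$-measurable. A *strategy from* $v\in\mathbb R^d$ is an adapted process $x=(x_0,\dots,x_T)$ such that, with $x_{-1}=v$,
$$x_{t-1}-x_t\in K_t\quad\text{q.s.},\qquad t=0,\dots,T.$$

**Definition 1.** NA$(\mathcal P)$ holds if every strategy from $0$ with $x_T\in\mathbb R^d_+$ q.s. satisfies $x_T=0$ q.s.

For a single measure $Q$, we define $Q$-strategies and NA$(Q)$ by replacing "q.s." with "$Q$-a.s."

We now describe the dual objects. Fix $Q$ and write $\mathbb E_t=\mathbb E^Q[\,\cdot\,|\mathcal F_t]$. For an $\mathcal F_{t+1}$-measurable closed convex cone $C$, let $\operatorname{co}_t(C)(\omega)$ be the smallest closed convex cone that contains $C(\omega,\cdot)$ almost surely under the conditional law given $\omega\in\Omega_t$ (see Lemma 7). For $a\in\mathbb R^N$, write $a\succ0$ if $a\ne0$ and its first nonzero entry is positive. Write $a\succeq0$ if $a\succ0$ or $a=0$.

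Let $R$ be the cone of acceptable terminal positions. It is $\mathbb R^d_+$ unless stated otherwise. Let $Z^1,\dots,Z^N$ be adapted $\mathbb R^d$-valued processes with $\mathbb E_t|Z^k_{t+1}|<\infty$, and put $Z_tx=(\langle Z^k_t,x\rangle)_{k\le N}$. For $k\le N+1$ define
$$M^k_t=\operatorname{span}\{Z^j_t:j<k\},\qquad K^k_t=K_t\cap(M^k_t)^\perp,\qquad R^k=R\cap(M^k_T)^\perp,$$
and, backward in time,
$$\Gamma^k_T=(R^k)^*,\qquad \Delta^k_t=(K^k_t)^*\cap\Gamma^k_t,\qquad \Gamma^k_t=\operatorname{cl}\big(M^k_t+\operatorname{co}_t(\Delta^k_{t+1})\big).\tag{1}$$
These cones depend only on $Z^1,\dots,Z^{k-1}$. For $k=1$, the cones $\Delta^1_t$ are the modified dual cones of [2, Section 5].

**Definition 2.** $Z=(Z^1,\dots,Z^N)$ is a *lexicographic price system* (LPS) with $N$ levels under $Q$ if the following hold $Q$-a.s.

- (a) $Z_tx\succeq0$ for all $x\in K_t$ and $t\le T$, and $Z_Tx\succeq0$ for all $x\in R$.
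- (b) $D^k_t:=Z^k_t-\mathbb E_tZ^k_{t+1}\in\Gamma^k_t$ for all $k\le N$ and $t<T$.
- (c) $D^k_t\in M^k_t$ on $\{Z^k_t\in\operatorname{ri}\Gamma^k_t\}$.

It is *positive* if $Z_Tx\succ0$ for all $x\in\mathbb R^d_+\setminus\{0\}$. It is *bubble-free* if $D^k_t\in M^k_t$ for all $k$ and $t$.

**Remark 1.** By (a), level $k$ is consistent with the trades that the preceding levels value at zero. By (c), it satisfies the martingale equation modulo those levels, except where the price lies on the relative boundary of $\Gamma^k_t$. There it may carry a bubble. By (b) and the proof of Lemma 7, the bubble is, modulo $M^k_t$, a limit of conditional expectations of prices in $\Delta^k_{t+1}$. A positive bubble-free LPS with one level is a martingale with $Z_t\in K_t^*$ and strictly positive components, that is, a CPS.

Our main result is the following.

**Theorem 1.** The following are equivalent.

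- (i) NA$(\mathcal P)$ holds.
- (ii) For every $P\in\mathcal P$ there is $Q\in\mathcal P^\sigma$ such that $P\ll Q$ and NA$(Q)$ holds.
- (iii) For every $P\in\mathcal P$ there are $Q\in\mathcal P^\sigma$ with $P\ll Q$ and a positive LPS under $Q$.

In (iii), at most $(2d+2)^{T+1}$ levels are needed.

**Remark 2.** For two assets with positive finite bid and ask prices, Grigoriev's theorem [13] turns NA$(Q)$ into a CPS. If each $\mathcal P_t(\omega)$ is closed under countable mixtures, then every $Q\in\mathcal P^\sigma$ is dominated by a member of $\mathcal P$: mix the kernels at each date. In that case (ii) gives the two-asset theorem of [2].

Definition 2 makes sense for arbitrary measurable closed convex cones $K_t$ and $R$. Let $f:\Omega\to\mathbb R^d$ be a claim with upper semianalytic components. An *LPS for $f$* is an LPS $(Z,Y)$ of the market in $\mathbb R^d\times\mathbb R$ with cones $K_t\times\{0\}$ and terminal cone
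$$R_f=\{(x,\lambda):x+\lambda f\in\mathbb R^d_+\}.$$
Since $R_f$ contains the line through $(-f,1)$, condition (a) gives $Y_T=Z_Tf$. Thus $Y$ is a lexicographic price process for the claim.

**Theorem 2.** For $v\in\mathbb R^d$ the following are equivalent.

- (i) There is a strategy from $v$ with $x_T-f\in\mathbb R^d_+$ q.s.
- (ii) For every $Q\in\mathcal P^\sigma$ there is a $Q$-strategy from $v$ with $x_T-f\in\mathbb R^d_+$ $Q$-a.s.
- (iii) $Z_0v-Y_0\succeq0$ for every $Q\in\mathcal P^\sigma$ and every LPS $(Z,Y)$ for $f$ under $Q$.

In (iii), it suffices to consider systems with at most $(2d+4)^{T+1}$ levels.

The set of such $v$ need not be closed, so ordinary linear inequalities cannot describe it in general. The next result shows that the features of Theorem 1 cannot be removed.

**Theorem 3.** For every $T\ge1$ there is a market with four assets, countable $\Omega$ and polyhedral solvency cones that has the following properties.

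- (a) For a suitable single prior $P$, NA$(P)$ holds. Every positive LPS under $P$ has more than $2^{T-1}$ levels, and none is bubble-free.
- (b) For suitable convex-valued $\mathcal P_t$, NA$(\mathcal P)$ holds, but conditions (ii) and (iii) of Theorem 1 fail if $Q$ must be dominated by a member of $\mathcal P$.

We do not determine the optimal base of the exponential.

## 3. The One-Period Case

We show that a convex set of positions which is excluded quasi-surely is already excluded by countably many priors, chosen measurably. In this section and the next, "measurable" means universally measurable.

An *ellipsoid* in $\mathbb R^n$ is a set $c+\Sigma B^n$, where $B^n$ is the open unit ball and $\Sigma$ is any $n\times n$ matrix. In particular, points are ellipsoids. We identify an ellipsoid with its parameter $(c,\Sigma)$ and denote the parameter space by $\mathfrak E_n$. Three elementary facts will be used.

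- An affine image of an open ball is an ellipsoid depending continuously on the map, because $HB^k=(HH^\top)^{1/2}B^n$ for an $n\times k$ matrix $H$.
- Consequently, $E\times\mathbb R^m$ is a countable union of ellipsoids depending continuously on $E$.
- An open ball meets an affine subspace in the empty set or in an ellipsoid, which depends on the subspace in a Borel way.

**Definition 3.** Let $X$ be Polish. A map $C:X\twoheadrightarrow\mathbb R^n$ with convex, possibly empty, values is *tame* if
$$\{(\xi,E)\in X\times\mathfrak E_n:E\cap C(\xi)=\emptyset\}$$
is analytic.

A tame map has a coanalytic graph. A coordinate projection of a tame map is tame, since $E$ misses the projection exactly when $E\times\mathbb R^m$ misses the original set.

Let $\mathcal P(\cdot):X\twoheadrightarrow\mathfrak P(\Omega_1)$ have nonempty values and an analytic graph, and let $C:X\times\Omega_1\twoheadrightarrow\mathbb R^n$ be tame. Put
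$$\Lambda(\xi)=\{x:x\in C(\xi,\cdot)\ \ \mathcal P(\xi)\text{-q.s.}\}.$$
We say that $P$ *blocks* $E$ at $\xi$ if $P(\{\omega':E\cap C(\xi,\omega')=\emptyset\})>0$. We say that $E$ is *blocked* at $\xi$ if some $P\in\mathcal P(\xi)$ blocks it. A blocked ellipsoid misses $\Lambda(\xi)$.

**Lemma 1.** The map $\Lambda$ is tame. Moreover, there are measurable maps $E_j(\xi,E)\in\mathfrak E_n$ and $P_j(\xi,E)\in\mathcal P(\xi)$, $j\in\mathbb N$, with the following property. If $E\cap\Lambda(\xi)=\emptyset$, then every point of $E$ belongs to some $E_j(\xi,E)$ that is blocked by $P_j(\xi,E)$.

*Proof.* By (F1) of the Appendix, the triples $(\xi,E,P)$ such that $P\in\mathcal P(\xi)$ blocks $E$ form an analytic set. Hence the blocked pairs form an analytic set. By (F2), we can choose measurably an element of $\mathcal P(\xi)$ that blocks $E$ whenever $E$ is blocked. It remains to prove tameness and to find the $E_j$.

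For affine maps $\varphi:\mathbb R^k\to\mathbb R^n$, let
$$\mathcal M_k=\{(\xi,\varphi):\varphi(B^k)\cap\Lambda(\xi)=\emptyset\}.$$
We prove two statements by induction on $k$. First, $\mathcal M_k$ is analytic. Second, there are countably many measurable ellipsoids $E_j(\xi,\varphi)$ whose blocked members cover $\varphi(B^k)$ whenever $(\xi,\varphi)\in\mathcal M_k$. The case $k=n$ gives the lemma. The case $k=0$ holds because a point lies outside $\Lambda(\xi)$ exactly when it is blocked.

Let $k\ge1$, and let $(O_i)$ list the open balls in $B^k$ with rational center and radius. Call $O_i$ blocked if $\varphi(O_i)$ is. Let $F$ be the set of points of $B^k$ that belong to no blocked $O_i$. Since there are only countably many balls,
$$F=\{u\in B^k:u\in\operatorname{cl}\varphi^{-1}(C(\xi,\cdot))\ \ \mathcal P(\xi)\text{-q.s.}\}.$$
Thus $F$ is convex.

Suppose that $u\in\operatorname{int}F$. Then $u$ is interior to a simplex with vertices in $F$. Quasi-surely, all these vertices lie in $\operatorname{cl}\varphi^{-1}(C(\xi,\cdot))$. A convex set has the same interior as its closure, so $\varphi(u)\in C(\xi,\cdot)$ quasi-surely. That is, $\varphi(u)\in\Lambda(\xi)$. Therefore, if $(\xi,\varphi)\in\mathcal M_k$, then $F$ has empty interior and lies in a hyperplane meeting $B^k$.

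Parametrize such hyperplanes as $H=\{u:\langle\eta,u\rangle=s\}$ with $|\eta|=1$ and $|s|<1$. Choose an affine map $\chi_H$, Borel in $(\eta,s)$, with $\chi_H(B^{k-1})=B^k\cap H$. It follows that $(\xi,\varphi)\in\mathcal M_k$ if and only if, for some $H$,
$$(\xi,\varphi\circ\chi_H)\in\mathcal M_{k-1}\quad\text{and}\quad B^k\setminus H\text{ is covered by blocked balls }O_i.\tag{2}$$
By compactness, the second condition says that each $\operatorname{cl}O_i$ contained in $B^k\setminus H$ is covered by finitely many blocked balls. It is thus built from analytic conditions by countable unions and intersections. Hence (2) defines an analytic set of triples $(\xi,\varphi,H)$, and its projection $\mathcal M_k$ is analytic.

Use (F2) to choose $H$ measurably on $\mathcal M_k$. The ellipsoids $\varphi(O_i)$, together with the ellipsoids $E_j(\xi,\varphi\circ\chi_H)$ from the induction hypothesis, have the required property. ∎

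## 4. The Multi-period Case

Let $G:\Omega\twoheadrightarrow(\mathbb R^d)^{T+1}$ be tame. An adapted process $x$ is called *$Q$-feasible* if $x\in G$ $Q$-a.s.

**Theorem 4.** Suppose that a $Q$-feasible process exists for every $Q\in\mathcal P^\sigma$. Then there are an adapted process $x^\circ$ and a convex-valued map $S\subseteq G$ with the following properties.

- (a) $x^\circ\in\operatorname{ri}S$ q.s. In particular, $x^\circ\in G$ q.s.
- (b) For every $P\in\mathcal P^\sigma$ there is $Q\in\mathcal P^\sigma$ such that every $Q$-feasible process lies in $\operatorname{cl}S$ $P$-a.s.

**Remark 3.** By Lemma 6(b), the theorem applies to every $G$ with convex values and a Borel graph. It therefore also covers convex transaction costs, convex portfolio constraints and static positions in finitely many options.

Write $x_{\le t}=(x_0,\dots,x_t)$ and put $G_T=G$. Given $G_{t+1}$, let $\widehat G_{t+1}$ be its projection onto the coordinates $x_{\le t}$, and let
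$$G_t(\omega)=\{y:y\in\widehat G_{t+1}(\omega,\cdot)\ \ \mathcal P_t(\omega)\text{-q.s.}\},\qquad\omega\in\Omega_t.$$
All these maps are tame by Lemma 1.

**Lemma 2.** Let $P\in\mathcal P$, $t\le T$, and let $E$ be an $\mathcal F_t$-measurable ellipsoid in $(\mathbb R^d)^{t+1}$. There is a countable set $\mathcal S\subseteq\mathcal P$ such that every process that is feasible under all members of $\mathcal S$ satisfies
$$P(x_{\le t}\in E,\ E\cap G_t=\emptyset)=0.$$

*Proof.* For $t=T$, take $\mathcal S=\{P\}$. Let $t<T$ and assume the statement for $t+1$. Apply Lemma 1 to $C=\widehat G_{t+1}$ and evaluate its maps at $(\omega,E(\omega))$. This gives measurable ellipsoids $E_j(\omega)$ and selectors $P^j_t$ of $\mathcal P_t$.

Let $P^j\in\mathcal P$ be obtained from $P$ by replacing its kernel $P_t$ with $P_t^j$. Write $E_j\times\mathbb R^d$ as a countable union of measurable ellipsoids $E_{jm}$. Apply the induction hypothesis to each pair $(P^j,E_{jm})$, and let $\mathcal S$ be the union of the resulting sets.

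Let $x$ be feasible under all members of $\mathcal S$. Suppose that $x_{\le t}\in E_j$ and $E_j\cap\widehat G_{t+1}=\emptyset$. Then for some $m$ we have $x_{\le t+1}\in E_{jm}$ and $E_{jm}\cap G_{t+1}=\emptyset$. Hence
$$P^j(x_{\le t}\in E_j,\ E_j\cap\widehat G_{t+1}=\emptyset)=0.$$
The measures $P^j$ and $P$ agree on $\mathcal F_t$. By Fubini's theorem, for $P$-almost every $\omega$, the point $x_{\le t}(\omega)$ lies in no $E_j(\omega)$ that is blocked by $P^j_t(\omega)$. Lemma 1 now gives the assertion. ∎

*Proof of Theorem 4.* Put $L_{-1}=\mathbb R^0$ and define, forward in time,
$$S_t=G_t\cap(L_{t-1}\times\mathbb R^d),\qquad L_t=\operatorname{aff}S_t,$$
with $L_t=\{0\}$ where $S_t$ is empty. By Lemma 6(c), $\operatorname{cl}S_t$ and $L_t$ are $\mathcal F_t$-measurable. Let $S=S_T$.

Step 1. We prove (b). First let $P\in\mathcal P$. For each $t$ and each rational open ball $O$, apply Lemma 2 to the ellipsoid $O\cap(L_{t-1}\times\mathbb R^d)$, replaced by $\{0\}$ where it is empty. Let $Q$ be a mixture, with positive weights, of all the measures obtained.

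Let $x$ be $Q$-feasible. Suppose that $x_{\le t-1}\in L_{t-1}$ but $x_{\le t}\notin\operatorname{cl}S_t$. Then $x_{\le t}$ belongs to one of these ellipsoids that misses $G_t$, and this event is $P$-null. Induction on $t$ gives
$$x_{\le t}\in\operatorname{cl}S_t\subseteq L_t\quad P\text{-a.s.},\qquad t=0,\dots,T.$$
For $P\in\mathcal P^\sigma$, mix the measures $Q$ belonging to its components. This proves (b). Since a $Q$-feasible process exists, it also shows that $S_0\ne\emptyset$.

Step 2. We prove (a). Choose $x^\circ_0\in\operatorname{ri}S_0$. Suppose that $x^\circ_{\le t}\in\operatorname{ri}S_t$ q.s. By Lemma 6(c), choose an $\mathcal F_{t+1}$-measurable $x^\circ_{t+1}$ in the relative interior of the fiber of $G_{t+1}$ over $x^\circ_{\le t}$, wherever this fiber is nonempty.

Fix $\omega$ with $x^\circ_{\le t}(\omega)\in\operatorname{ri}S_t(\omega)$. Take finitely many points of $S_t(\omega)$ whose convex hull is a neighborhood of $x^\circ_{\le t}(\omega)$ in $L_t(\omega)$. These points belong to $G_t(\omega)$. Hence, $\mathcal P_t(\omega)$-q.s., they all belong to $\widehat G_{t+1}(\omega,\cdot)\cap L_t(\omega)$, which is the projection of $S_{t+1}(\omega,\cdot)$. So $x^\circ_{\le t}(\omega)$ lies in the relative interior of that projection. By (F4),
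$$x^\circ_{\le t+1}(\omega,\cdot)\in\operatorname{ri}S_{t+1}(\omega,\cdot)\qquad\mathcal P_t(\omega)\text{-q.s.}$$
The event $\{x^\circ_{\le t+1}\in\operatorname{ri}S_{t+1}\}$ is measurable, and Fubini's theorem completes the induction. ∎

**Corollary 1.** Conditions (i) and (ii) are equivalent in Theorem 1, and also in Theorem 2.

*Proof.* In both theorems (ii) clearly implies (i). For the converse implications, consider
$$G(\omega)=\{x:x_{t-1}-x_t\in K_t(\omega)\text{ for all }t,\ \ x_T-f(\omega)\in\mathbb R^d_+\},\qquad x_{-1}=v.$$
This is the intersection of the half-spaces $\langle z,x_{t-1}-x_t\rangle\ge0$ with $z\in K^*_t(\omega)$, and $x^i_T\ge\gamma$ with $\gamma<f^i(\omega)$. It is tame by Lemma 6(a).

For Theorem 2, condition (i) implies (ii) trivially, and (ii) implies (i) by Theorem 4(a).

For Theorem 1, assume NA$(\mathcal P)$ and take $v=0$, $f=0$. The zero process is feasible, so Theorem 4 applies, and $x^\circ_T=0$ q.s. The linear function $x\mapsto\sum_ix^i_T$ is nonnegative on $S$ and vanishes at $x^\circ\in\operatorname{ri}S$. Therefore, quasi-surely, $x_T=0$ for all $x\in\operatorname{cl}S$.

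Start from $Q^0=P$. Theorem 4(b) gives $Q^1,Q^2,\ldots\in\mathcal P^\sigma$ such that every $Q^{n+1}$-feasible process has $x_T=0$ $Q^n$-a.s. Put $Q=\sum_{n\ge0}2^{-n-1}Q^n$. A $Q$-feasible process is $Q^{n+1}$-feasible for every $n$, so it has $x_T=0$ $Q$-a.s. Thus NA$(Q)$ holds and $P\ll Q$. ∎

## 5. Lexicographic Price Systems

In this section $Q$ is fixed and all relations hold $Q$-a.s. The cones $K_t$ and $R$ are arbitrary measurable closed convex cones in $\mathbb R^d$.

### 5.1. Backward recursion

We pass to the duals of the cones in (1):
$$W^k_t=(\Gamma^k_t)^*,\qquad V^k_t=(\Delta^k_t)^*=\operatorname{cl}(K^k_t+W^k_t).$$
They describe the positions that level $k$ allows after and before trading at time $t$.

**Lemma 3.** Let $Z$ be an LPS with $N$ levels.

- (a) For $k\le N+1$ we have $W^k_T=R^k$, and $W^k_t\subseteq V^k_{t+1}$ for $t<T$. An $\mathcal F_t$-measurable $x$ with $x\perp M^k_t$ and $x\in V^k_{t+1}$ belongs to $W^k_t$.
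- (b) The cones $V^k_t$ and $W^k_t$ decrease in $k$, and $V^{k+1}_t\perp Z^k_t$.
- (c) For $k\le N$ we have $Z^k_t\in\Delta^k_t$. If $t<T$ and $x\in W^k_t$ is $\mathcal F_t$-measurable, then
$$\langle Z^k_{t+1},x\rangle\ge0,\qquad\mathbb E_t\langle Z^k_{t+1},x\rangle\le\langle Z^k_t,x\rangle.\tag{3}$$

*Proof.* Part (a) follows by taking duals in (1) and using Lemma 7(a).

For (b), the spaces $M^k_t$ increase in $k$, while $K^k_t$ and $R^k$ decrease. By backward induction, $\Gamma^k_t$ and $\Delta^k_t$ increase. Both $K^{k+1}_t$ and $W^{k+1}_t$ are orthogonal to $M^{k+1}_t$, which contains $Z^k_t$.

For (c), Definition 2(a) is equivalent to $Z^k_t\in(K^k_t)^*$ and $Z^k_T\in\Gamma^k_T$ for all $k$ and $t$. If $Z^k_{t+1}\in\Delta^k_{t+1}\subseteq\Gamma^k_t$, then $Z^k_t=\mathbb E_tZ^k_{t+1}+D^k_t\in\Gamma^k_t$. So $Z^k_t\in\Delta^k_t$ by backward induction. Finally, (3) follows from $x\in V^k_{t+1}$ and $\langle D^k_t,x\rangle\ge0$. ∎

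**Lemma 4.** Let $Z$ be an LPS and let $x$ be a $Q$-strategy from $v$ with $x_T\in R$. Then $Z_0v\succeq0$. If $Z_0v=0$, then $Z_Tx_T=0$.

*Proof.* Suppose that $x_{t-1}$ and $x_t$ are orthogonal to $M^k_t$ for every $t$. This holds for $k=1$. Then $x_{t-1}-x_t\in K^k_t$ and $x_T\in R^k$. Backward induction with Lemma 3(a) gives $x_t\in W^k_t$ and $x_{t-1}\in V^k_t$. In particular, $\langle Z^k_0,v\rangle\ge0$. If the inequality is strict, then $Z_0v\succ0$ and we are done.

Otherwise we argue forward in time. If $\langle Z^k_t,x_{t-1}\rangle=0$, then $\langle Z^k_t,x_t\rangle=0$, because $Z^k_t$ is nonnegative on both $x_t$ and $x_{t-1}-x_t$. For $t<T$, (3) then gives $\langle Z^k_{t+1},x_t\rangle=0$. So the supposition holds for $k+1$, and the lemma follows by induction on $k$. ∎

### 5.2. Forward extension

Fix $v\in\mathbb R^d$, and put $W^k_{-1}=\mathbb R_+v$ for all $k$ and $\mathcal F_{-1}=\mathcal F_0$.

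**Lemma 5.** Let an LPS with $k-1\ge0$ levels be given.

- (a) It can be extended by a level $Z^k$ with any prescribed initial value in $\Delta^k_0$.
- (b) If $v\in V^k_0$, then $Z^k$ can be chosen so that $\langle Z^k_0,v\rangle=0$ and, for $0\le t\le T$,
$$\operatorname{ri}W^k_{t-1}\subseteq\operatorname{ri}K^k_t+\operatorname{ri}W^k_t\quad\text{on }\{\dim V^{k+1}_t=\dim V^k_t\}.\tag{4}$$

*Proof.* For $0\le t\le T$, choose an $\mathcal F_t$-measurable vector
$$U_t\in\operatorname{ri}\big(\Delta^k_t\cap(W^k_{t-1})^\perp\big),\qquad|U_t|\le1.$$

(a) Suppose that $Z^k_t\in\Delta^k_t$ has been constructed. The vector $\mathbb E_tU_{t+1}$ lies in $(W^k_t)^\perp$, which is the lineality space of $\Gamma^k_t$. Hence $z=Z^k_t-\mathbb E_tU_{t+1}$ belongs to $\Gamma^k_t$, and it belongs to $\operatorname{ri}\Gamma^k_t$ on $A=\{Z^k_t\in\operatorname{ri}\Gamma^k_t\}$.

By Lemma 7(b), there is a conditionally bounded $U'_{t+1}\in\Delta^k_{t+1}$ that vanishes off $A$ and satisfies $z-\mathbb E_tU'_{t+1}\in M^k_t$ on $A$. Put
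$$Z^k_{t+1}=U_{t+1}+U'_{t+1}\in\Delta^k_{t+1}.$$
Then $D^k_t\in M^k_t\subseteq\Gamma^k_t$ on $A$, and $D^k_t=z\in\Gamma^k_t$ off $A$. All conditions of Definition 2 hold.

(b) Use this construction with $Z^k_0=U_0$ and $U'_0=0$. Then $\langle Z^k_0,v\rangle=0$. Also $W^k_{t-1}\subseteq V^k_t$ for every $t$, by Lemma 3(a) and the assumption on $v$.

On the event in (4), Lemma 3(b) gives $Z^k_t\perp V^k_t$. Both $U_t$ and $U'_t$ are nonnegative on $V^k_t$, so $U_t\perp V^k_t$. Each element of $V^k_t$ is thus nonnegative on $\Delta^k_t\cap(W^k_{t-1})^\perp$ and zero at a relative interior point of this cone. Consequently,
$$\Delta^k_t\cap(W^k_{t-1})^\perp\subseteq(V^k_t)^\perp.\tag{5}$$

Suppose that some $y\in\operatorname{ri}W^k_{t-1}$ lies on the relative boundary of $V^k_t$. A supporting hyperplane gives $z\in\Delta^k_t$ that vanishes at $y$ but not on all of $V^k_t$. This $z$ is nonnegative on $W^k_{t-1}$ and zero at a relative interior point, so $z\perp W^k_{t-1}$. That contradicts (5). Hence $\operatorname{ri}W^k_{t-1}\subseteq\operatorname{ri}V^k_t$, and (4) follows from (F4). ∎

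We next show that finitely many extensions suffice. Define
$$n_{T+1}=0,\qquad n_t=(2d+1)(n_{t+1}+1),\qquad N=n_0.$$
Since $n_t+1\le(2d+2)(n_{t+1}+1)$, we have $N<(2d+2)^{T+1}$.

**Proposition 1.** For every $v\in\mathbb R^d$, one of the following holds.

- (A) There is an LPS with at most $N$ levels such that $-Z_0v\succ0$.
- (B) There are an LPS with $N$ levels and a $Q$-strategy from $v$ such that $x_T\in\operatorname{ri}R^\kappa$ for some random index $\kappa\le N+1$.

*Proof.* Construct levels $k=1,\dots,N$ by Lemma 5(b) as long as $v\in V^k_0$. If $v\notin V^k_0$ for some $k\le N$, choose $Z^k_0\in\Delta^k_0$ with $\langle Z^k_0,v\rangle<0$ and use Lemma 5(a). The preceding levels vanish at $v$, so (A) holds.

Otherwise we obtain $N$ levels satisfying (4). We prove the following statement by backward induction on $t=T+1,\dots,0$.

*Claim.* Let $a\ge1$ and $b=a+n_t\le N+1$. Let $A\in\mathcal F_{t-1}$, and let $x_{t-1}$ be $\mathcal F_{t-1}$-measurable. Suppose that on $A$,
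$$\dim W^a_{t-1}=\dim W^b_{t-1},\qquad x_{t-1}\in\operatorname{ri}W^b_{t-1}.$$
Then there are adapted $x_t,\dots,x_T$ and a random index $\kappa\le b$ such that, on $A$, we have $x_{s-1}-x_s\in K_s$ for $t\le s\le T$, and $x_T\in\operatorname{ri}R^\kappa$.

For $t=T+1$ the claim holds with $\kappa=b$, because $W^b_T=R^b$.

Let $t\le T$. Put $a_i=a+i(n_{t+1}+1)$ for $i=0,\dots,2d+1$, so that $a_{2d+1}=b$. The integer $\dim V^k_t+\dim W^k_t$ is nonincreasing in $k$ and lies between $0$ and $2d$. Hence both dimensions are constant on at least one of the $2d+1$ blocks $a_i\le k\le a_{i+1}$. Let $A_i\in\mathcal F_t$ be the part of $A$ on which $i$ is the first such block, and put $c=a_{i+1}-1=a_i+n_{t+1}$.

On $A_i$, the cones $W^b_{t-1}\subseteq W^c_{t-1}$ have the same dimension, so $x_{t-1}\in\operatorname{ri}W^c_{t-1}$. Moreover, $\dim V^{c+1}_t=\dim V^c_t$. By (4) and measurable selection, there is an $\mathcal F_t$-measurable $x_t$ with
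$$x_{t-1}-x_t\in K_t,\qquad x_t\in\operatorname{ri}W^c_t\qquad\text{on }A_i.$$
Since $\dim W^{a_i}_t=\dim W^c_t$ on $A_i$, the claim for $t+1$ applies to $a_i$, $c$, $A_i$ and $x_t$. Pasting the resulting processes over the sets $A_i$ proves the claim for $t$.

Finally, take $t=0$, $a=1$, $A=\Omega$ and $x_{-1}=v\in\operatorname{ri}(\mathbb R_+v)$. This gives (B). ∎

### 5.3. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Corollary 1 gives (i) $\Leftrightarrow$ (ii).

(ii) $\Rightarrow$ (iii): Apply Proposition 1 under $Q$ with $v=0$. Alternative (A) is impossible. The strategy in (B) has $x_T\in\mathbb R^d_+$, so $x_T=0$ by NA$(Q)$. Thus $0\in\operatorname{ri}R^\kappa$. Since $R^\kappa$ is a cone contained in $\mathbb R^d_+$, it equals $\{0\}$. Hence $R^{N+1}=\{0\}$, which means that $Z_Tx\ne0$ for all $x\in\mathbb R^d_+\setminus\{0\}$. By Definition 2(a), $Z$ is positive.

(iii) $\Rightarrow$ (i): Let $x$ be a strategy from $0$ with $x_T\in\mathbb R^d_+$ q.s. Given $P\in\mathcal P$, take $Q$ and $Z$ from (iii). Lemma 4 gives $Z_Tx_T=0$ $Q$-a.s. By positivity, $x_T=0$ $Q$-a.s., and hence $P$-a.s. ∎

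*Proof of Theorem 2.* Corollary 1 gives (i) $\Leftrightarrow$ (ii). In the market with cones $K_t\times\{0\}$, the $Q$-strategies from $(v,-1)$ are the processes $(x_t,-1)$, where $x$ is a $Q$-strategy from $v$. Such a process ends in $R_f$ exactly when $x_T-f\in\mathbb R^d_+$. So Lemma 4 gives (ii) $\Rightarrow$ (iii).

Conversely, suppose that (iii) holds for systems with at most $(2d+4)^{T+1}$ levels. Apply Proposition 1 in dimension $d+1$ with initial position $(v,-1)$. Alternative (A) is excluded, and (B) gives (ii). ∎

## 6. Sharpness

We construct the market of Theorem 3. Let $m=2^{T-1}$ and $\varepsilon=1/4$.

**The tree.** The nodes at time $t\le T-1$ are the dyadic subintervals $[l,r]$ of $[0,m]$ of length $2^{-t}m$. An interval of length at least two is succeeded by its halves. Intervals of length one are called *leaves*. Each leaf is succeeded by terminal states $\tau\in\{\pm1/n:n\ge1\}$. The last leaf $[m-1,m]$ has one more successor, denoted by $\dagger$. This tree can be realized with a countable discrete $\Omega_1$. Let $P$ be concentrated on it and charge every node.

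**The assets.** The first asset is cash, and the other three are stocks. Let $w(x)$ be the sum of the four coordinates of $x$. At the node $[l,r]$, the stocks carry the labels $l$, $r$ and $(l+r)/2$, except that at a leaf the third label is $\infty$. The labels $l$ and $r$ stay on the stocks that carried them at the parent node, and the remaining stock is relabeled. Terminal states keep the labels of their leaf. We write $a_j$ for the holding in the stock labeled $j$.

**The cones.** For a state $\tau$ after the leaf $[l,l+1]$, put $q_\tau=a_l-2\tau a_{l+1}+\tau^2a_\infty$. Define
$$K=\begin{cases}\{w\ge\varepsilon|a_0|\}&\text{at the root},\\ \{w\ge\varepsilon(|a_l|+|a_r|)\}&\text{at any other interval }[l,r],\\ \{w\ge0,\ w+\varepsilon q_\tau\ge0\}&\text{at a state }\tau,\\ \{w+\varepsilon a_m\ge0\}&\text{at }\dagger.\end{cases}$$
These cones are polyhedral and contain $\mathbb R^4_+$. Before time $T$, each stock trades either frictionlessly at price $1$, or with bid $1-\varepsilon$ and ask $1+\varepsilon$. The relabeled stock is always frictionless.

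*Proof of Theorem 3.* Step 1. We verify NA$(P)$. Let $x$ be a strategy from $0$ with $x_T\in\mathbb R^4_+$. The quantity $w(x_t)$ does not increase before time $T$. It is nonnegative at each leaf, because $x_{T-1}\in K_T$. Hence it is zero, and only frictionless trades occur before $T$.

It follows that for each $j\in\{0,\dots,m\}$ the holding $a_j$ is the same at all intervals carrying that label, and that $a_0=0$. If $a_l=0$, the inequalities $q_{\pm1/n}\ge0$ give $2|a_{l+1}|\le a_\infty/n$ for all $n$, so $a_{l+1}=0$. Thus $a_m=0$.

In each terminal state, one of the forms $w$ and $w+\varepsilon a_m$ belongs to $K^*_T$. Both have positive coefficients and vanish at $x_{T-1}$. Therefore $x_T=0$.

Step 2. At each node, let $H_i$ be the subspace on which $w=0$ and $a_j=0$ for all labels $j<i$ present at that node. Let $Z$ be an LPS and let $0\le i<m$. We prove the following.

*Claim.* Suppose that $Z^1,\dots,Z^{k-1}$ vanish on $H_i$ at every node. Then $Z^k$ vanishes on $H_{i+1}$ at every node, and on $\{w=0\}$ at every successor of the leaf $\nu_i=[i,i+1]$.

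By assumption, $H_i\perp M^k$ and $K\cap H_i\subseteq K^k$ at every node. By Definition 2(a), every level vanishes on the lines contained in $K$. So frictionless trades belong to $K^k$ and have value zero under $Z^k$.

At $\nu_i$ and its successors, $H_i=\{w=0\}$. For $\theta\ge0$, let $y(\theta)$ be the position at $\nu_i$ with
$$w=0,\qquad(a_i,a_{i+1},a_\infty)=(\theta^2,\theta,1).$$
Then $q_\tau=(\theta-\tau)^2$, so $y(\theta)$ is solvent at every successor. By Lemma 3(a), $y(\theta)\in W^k(\nu_i)$. Consider $y(\theta)/\theta$ as $\theta\downarrow0$. Since the stock labeled $\infty$ is frictionless and $V^k(\nu_i)$ is closed, $V^k(\nu_i)$ contains every position with $w=0$, $a_i=0$ and $a_{i+1}>0$.

Now set $a_0=\dots=a_i=0$ and choose any $a_{i+1},\dots,a_m>0$. At each leaf $[l,l+1]$ choose $a_\infty>0$, subject to $a_la_\infty>a_{l+1}^2$ if $l>i$. Together with $w=0$, this defines a position $x(\nu)\in H_{i+1}$ at every interval $\nu$. Successive positions, starting from $0$, differ by frictionless trades.

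At each leaf $\nu\ne\nu_i$, the position $x(\nu)$ is solvent at all successors, so it lies in $W^k(\nu)$. At $\nu_i$ it lies in $V^k(\nu_i)$. Backward induction with Lemma 3(a) gives $x(\nu)\in W^k(\nu)$ for every interval $\nu\ne\nu_i$.

At the root, $Z^k$ vanishes on $x(\nu)$, because this position is reached by a frictionless trade. Forward induction with (3) shows that $Z^k$ vanishes on $x(\nu)$ at every interval $\nu$, and also at the successors of every leaf $\nu\ne\nu_i$. As the parameters vary, $x(\nu)$ fills a relatively open subset of $H_{i+1}$. Hence $Z^k$ vanishes on $H_{i+1}$ at all these nodes. In particular, $Z^k(\nu_i)=\alpha a_i$ on $\{w=0\}$ for some $\alpha\in\mathbb R$.

It remains to consider a successor of $\nu_i$, with transition probability $p>0$. There $K\cap\{w=0\}$ is the half-space $\{q_\tau\ge0\}$ or $\{a_m\ge0\}$ of $\{w=0\}$. So on $\{w=0\}$, the form $Z^k$ equals $cq_\tau$ or $ca_m$, respectively, with $c\ge0$. By (3),
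$$p\,\langle Z^k,y(\theta)\rangle\le\alpha\theta^2.$$
At a state $\tau$, taking $\theta=0$ gives $c=0$. At $\dagger$, the inequality reads $pc\theta\le\alpha\theta^2$, and letting $\theta\downarrow0$ gives $c=0$. The claim is proved.

Step 3. We prove (a). Let $Z$ be a positive LPS. Some level is nonzero at $\dagger$. The first such level is nonnegative on the half-space $K(\dagger)$, so it is a positive multiple of $w+\varepsilon a_m$. In particular,
$$\text{some level does not vanish on }\{w=0\}\text{ at }\dagger.\tag{6}$$

Apply the claim successively with $i=k-1$. For $k<m$, it shows that $Z^k$ vanishes on $H_k$, which equals $\{w=0\}$ at $\dagger$. For $k=m$, it shows directly that $Z^m$ vanishes on $\{w=0\}$ at $\dagger$. By (6), $Z$ has more than $m=2^{T-1}$ levels.

Suppose that $Z$ is bubble-free, and that the levels before $k$ vanish on $H_0=\{w=0\}$ at every node. The claim with $i=0$ shows that $Z^k_T$ vanishes on $\{w=0\}$ in every terminal state, because $H_1=\{w=0\}$ after each leaf other than $\nu_0$. Since $Z^k_t-\mathbb E_tZ^k_{t+1}\in M^k_t$, the same holds at all earlier nodes. By induction on $k$, every level vanishes on $\{w=0\}$. This contradicts (6).

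Step 4. We prove (b). Let $\mathcal P_t$ consist of all finitely supported laws on the successors of the current node. These sets are convex, and their graph is $\sigma$-compact. The polar sets are the $P$-null sets, so NA$(\mathcal P)$ holds.

Every member of $\mathcal P$ has finite support, and some member charges $\dagger$. It therefore suffices to show that each finitely supported $Q$ on the tree with $Q(\dagger)>0$ admits an arbitrage. By Lemma 4, such a $Q$ then carries no positive LPS either.

Choose $\theta>0$ with $2\theta\le|\tau|$ for all states $\tau$ charged by $Q$. Hold $w=0$, $a_0=0$, $a_1=\dots=a_m=\theta$ and $a_\infty=1$. This requires only frictionless trades. It gives $q_\tau\ge0$ in all charged states, and it can be liquidated for $\varepsilon\theta$ units of cash at $\dagger$. ∎

## Appendix

We use the following standard results.

- **(F1)** If $A\subseteq X\times\Omega_1$ is analytic, then $(\xi,P)\mapsto P(A_\xi)$ is upper semianalytic [3, Proposition 7.48].
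- **(F2)** An analytic subset of a product of Polish spaces has a universally measurable selector on its projection (Jankov–von Neumann, [3, Proposition 7.49]). Compositions of universally measurable maps are universally measurable [3, Proposition 7.44].
- **(F3)** A Borel set with $\sigma$-compact sections has a Borel projection (Arsenin–Kunugui, [17, Theorem 18.18]).
- **(F4)** For convex sets in $\mathbb R^n$, we have $\operatorname{ri}\operatorname{cl}C=\operatorname{ri}C$ and $\operatorname{ri}(C+C')=\operatorname{ri}C+\operatorname{ri}C'$. A point $(y,z)$ lies in $\operatorname{ri}C$ if and only if $y$ lies in the relative interior of the projection of $C$ and $z$ lies in the relative interior of the fiber over $y$ [20, Section 6].
- **(F5)** A measurable closed-valued map into $\mathbb R^n$ has a pointwise dense sequence of measurable selectors on its domain. Intersections, closed sums, affine hulls and dual cones preserve measurability. Over a complete probability space, a nonempty-valued map with measurable graph has a measurable selector [22, Chapter 14].

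Let $C$ be measurable, closed and convex, with dense selectors $c_j$. The barycenter of the $c_j$ with weights proportional to $2^{-j}/(1+|c_j|)$ is a measurable selector of $\operatorname{ri}C$. Indeed, a supporting functional at this point is constant on all the $c_j$, and hence on $C$.

The graph of $\operatorname{ri}C$ is also measurable. Let $\Pi$ be the orthogonal projection onto the subspace parallel to $\operatorname{aff}C$. Then $x\in\operatorname{ri}C$ exactly when, for some $j$, all the points $x\pm\Pi e_i/j$ belong to $C$.

**Lemma 6.** Let $X$ be Polish and let $C:X\twoheadrightarrow\mathbb R^n$ be convex-valued.

- (a) Suppose that $C(\xi)=\{x:\langle\ell,x\rangle\ge\gamma\text{ whenever }(\xi,\ell,\gamma)\in A\}$ for an analytic set $A$. Then $C$ is tame.
- (b) If $C$ has a Borel graph, then it is tame.
- (c) If $C$ is tame and $L$ is a universally measurable affine subspace, then $\operatorname{cl}(C\cap L)$ is universally measurable. Moreover, $\operatorname{ri}(C\cap L)$ has a universally measurable selector where it is nonempty.

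*Proof.* (a) The ellipsoid $c+\Sigma B^n$ is the union of the compact sets $\{c+\Sigma u:|u|\le\rho\}$ over rational $\rho\in(0,1)$. Such a set misses $C(\xi)$ exactly when there are finitely many $(\xi,\ell_i,\gamma_i)\in A$ with
$$\max_{|u|\le\rho}\ \min_i\ \big(\langle\ell_i,c+\Sigma u\rangle-\gamma_i\big)<0.$$
This inequality is an open condition on the parameters. Projections and countable unions and intersections now give the assertion.

(b) The set $\{(\xi,E,x):x\in E\cap C(\xi)\}$ is Borel and is convex in $x$. Project out the coordinates of $x$ one at a time. At each step the sections are intervals, so (F3) shows that the projection is Borel. It is again convex in the remaining coordinates.

(c) For an open ball $O$, the set $O\cap L$ is empty or a universally measurable ellipsoid. So $\{O\cap L\cap C\ne\emptyset\}$ is universally measurable. The selector is obtained as above, since $\operatorname{ri}\operatorname{cl}(C\cap L)=\operatorname{ri}(C\cap L)$. ∎

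**Lemma 7.** Fix $Q$, and let $C$ be an $\mathcal F_{t+1}$-measurable closed convex cone.

- (a) The cone $\operatorname{co}_t(C)$ exists and is $\mathcal F_t$-measurable. Its dual at $\omega$ consists of the vectors that belong to $C^*(\omega,\cdot)$ almost surely under the conditional law given $\omega$.
- (b) Let $M$ be an $\mathcal F_t$-measurable subspace. Let $z$ be $\mathcal F_t$-measurable with $z\in\operatorname{ri}\operatorname{cl}(M+\operatorname{co}_t(C))$ on $A\in\mathcal F_t$. Then there is an $\mathcal F_{t+1}$-measurable $U\in C$ such that $U=0$ off $A$, $|U|$ is bounded by a finite $\mathcal F_t$-measurable variable, and $z-\mathbb E_tU\in M$ on $A$.

*Proof.* After changing $C$ on a null set, we may assume that it is Borel measurable. Let $(c_i)$ be Borel selectors that are dense in the intersection of $C$ with the closed unit ball. Let $(U_j)$ enumerate the functions $c_i(\omega,\omega')1_B(\omega')$, where $B$ runs through a countable algebra generating $\mathcal B(\Omega_1)$. Compute $y_j=\mathbb E_tU_j$ with a regular conditional law, and let $\Theta(\omega)$ be the convex cone generated by the vectors $y_j(\omega)$.

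(a) A finite signed measure that is nonnegative on a generating algebra is nonnegative. Hence $x\in\Theta(\omega)^*$ if and only if $\langle c_i(\omega,\cdot),x\rangle\ge0$ almost surely for every $i$. This is equivalent to $x\in C^*(\omega,\cdot)$ almost surely.

Applying this to a countable dense subset of $\Theta(\omega)^*$ gives $C(\omega,\cdot)\subseteq\operatorname{cl}\Theta(\omega)$ almost surely. Conversely, a closed convex cone that contains $C(\omega,\cdot)$ almost surely contains every $y_j(\omega)$. Thus $\operatorname{co}_t(C)=\operatorname{cl}\Theta$, which proves (a).

(b) By (F4), $z\in M+\Theta$ on $A$. Partition $A$ according to the least $J$ such that $z\in M+\operatorname{cone}(y_1,\dots,y_J)$. On each part, select $\mathcal F_t$-measurable $\lambda_j\ge0$ with $z-\sum_{j\le J}\lambda_jy_j\in M$. Put $U=\sum_{j\le J}\lambda_jU_j$ there, and $U=0$ off $A$. ∎
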